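\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bt}{\boxtimes}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Non-homogeneous multi-parameter theory]{$L^p$ Bounds and a $T(b)$ Theorem on Non-homogeneous Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

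\begin{document}

\begin{abstract}
We prove a $T(b)$ theorem for singular integrals with any number of parameters on a product of non-doubling measures. We also prove that a Calder\'on--Zygmund operator on such a product is bounded on $L^p$ for all $1<p<\infty$. Both results come from one reduction of the operator to its $b$-adapted paraproducts.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on--Zygmund theory on product spaces rests on two theorems of Journ\'e \cite{Jo}. An $n$-parameter singular integral that is bounded on $L^2$ is bounded on every $L^p$, $1<p<\infty$, and $L^2$ boundedness follows from conditions of $T(1)$ type. The second theorem was recast with scalar hypotheses by Pott and Villarroya \cite{PV} and Martikainen \cite{Ma} for $n=2$, and by Ou \cite{Ou2} for all $n$. Bi-parameter $T(b)$ theorems are due to Ou \cite{Ou1} and to Han, Lee and Lin \cite{HLL}. These results, and later ones such as \cite{HMV,BCHYY,FLM}, concern Lebesgue measure. In one parameter the doubling property has long been known to be unnecessary, by the work of David \cite{Da}, Nazarov, Treil and Volberg \cite{NTV1,NTV2} and Tolsa \cite{To}. The two theories meet in the $T(1)$ theorem of Hyt\"onen and Martikainen \cite{HM}, later carried to quasimetric spaces in \cite{LNWW}. That theorem treats $n=2$, $b=1$ and $p=2$. As far as we know, none of these three restrictions has been removed for singular integrals.

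In this paper we remove all three, and obtain both of Journ\'e's theorems for every $n$ without doubling. Theorem \ref{thmLp} says that $L^2$ boundedness implies $L^p$ boundedness. Theorem \ref{thmTb} says that an operator and all its partial adjoints are Calder\'on--Zygmund operators if and only if they satisfy conditions of $T(b)$ type. The measures are the same as in \cite{HM}.

\begin{defn}
A Borel measure $\mu$ on $\R^d$ with support $X$ is \emph{upper doubling} if there is a Borel function $\lambda:X\times(0,\infty)\to(0,\infty)$, nondecreasing in the second variable, such that for $x,y\in X$ with $|x-y|\le r$,
\[
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\lambda(x,r),\qquad \lambda(x,r)\le C_\lambda\lambda(y,r).
\]
\end{defn}

The basic example is a measure with $\mu(B(x,r))\le r^s$. For such measures the passage from $L^2$ to $L^p$ is not routine, even when $n=2$. The vector-valued one-parameter theory gives only bounds on $L^p(\mu_1;L^2(\mu_2))$. Interpolation with dyadic product $BMO$ is not available either. A child of a dyadic cube may carry a tiny part of its mass, so a Carleson condition does not control the size of martingale differences.

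Our method starts from that of \cite{Ou1}. We expand both functions in products of $b$-adapted martingale differences, sort the terms by relative position in each variable, and collapse the nested terms into full and mixed paraproducts. Two changes make this work here. First, we replace random dyadic cubes by the doubling cells of David and Mattila \cite{DM}. Conde-Alonso and Parcet \cite{CP} used this filtration in one parameter, and showed that singular integrals of bounded functions have bounded martingale differences in it. Second, we write the decomposition as an identity between tensors in a single variable. Its error term is controlled by one positive matrix, so the identity can be multiplied over any number of variables. What remains is a sum of paraproducts that is exactly local, and for this reason no covering lemma of Journ\'e type is needed. Reducing to a local operator is an idea of Auscher and Yang \cite{AY} in one parameter. Treating the partial terms through vector-valued bounds for operators with fewer parameters follows \cite{HMV}.

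As in \cite{Ou1}, the testing functions are tensor products. We do not assume a priori boundedness in the $T(b)$ theorem, but only continuity on tensor products, with no quantitative bound. That theorem is stated for compactly supported measures, with constants independent of the supports. Its $BMO$ space is defined by cells, and we do not compare it directly with the space of \cite{HM}. A sufficient condition in purely Euclidean terms is given in Proposition \ref{euclid}. Endpoint estimates are not considered.

Section \ref{assump} contains the definitions and Section \ref{para} treats the paraproducts. In Section \ref{main} we state the theorems and the decomposition. Section \ref{rest} estimates the error terms, Sections \ref{Ltwo} and \ref{Lp} prove the theorems, and Section \ref{cells} constructs the cells.

\section{Assumptions on the operator}\label{assump}

Let $\mu_i$ be an upper doubling measure on $\R^{d_i}$ with support $X_i$, for $i\in[n]=\{1,\dots,n\}$, and let $\mu=\mu_1\times\dots\times\mu_n$. The supports are compact unless we say otherwise. For $A\subset[n]$ we write $X_A$ and $\mu_A$ for the partial products, and $X=X_{[n]}$. An empty product is a point of mass one. When working in one variable we drop the index $i$, and we drop the index of a measure when the set being measured determines it. The pairing $\pair fg=\int fg\,d\mu$ is bilinear, and $\ave f_Q$ is the $\mu$-average over $Q$. Implicit constants depend only on $n$, $d_i$, $C_\lambda$, the exponents, and the structural constants introduced in this section.

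In one variable put $V(x,y)=\max\{\lambda(x,|x-y|),\lambda(y,|x-y|)\}$. Summing over dyadic annuli gives, for $\epsilon,r>0$,
\begin{equation}\label{tail}
\int_{|x-y|\ge r}\Big(\frac r{|x-y|}\Big)^\epsilon\frac{d\mu(x)}{\lambda(y,|x-y|)}\le C_\epsilon .
\end{equation}

\subsection*{Cells}
Consider a sequence of countable partitions of $X$, up to null sets, into Borel sets of positive measure. The first is $\{X\}$ and each refines the previous one. Let $\Q$ be the collection of their elements, called \emph{cells}. Cells of different generations count as different even if they agree as sets. We write $\hat Q$ for the parent of $Q\ne X$, and $P\prec Q$ if $P$ is a strict descendant of $Q$.

\begin{defn}
$\Q$ is \emph{admissible} if there are numbers $\ell(Q)\ge\diam Q$, $\ell(Q)>0$, and constants $C_1,\eta>0$ such that for all $Q\ne X$:
\begin{enumerate}
\item[(A1)] $\ell(Q)\le\ell(\hat Q)/2$;
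\item[(A2)] $\mu\{y\in Q:\dist(y,X\setminus Q)<t\ell(Q)\}\le C_1t^\eta\mu(Q)$ for $0<t\le1$;
\item[(A3)] $\displaystyle\int_{\ell(Q)\le|x-y|\le\ell(\hat Q)}\frac{d\mu(x)}{\lambda(y,|x-y|)}\le C_1$ for $y\in Q$.
\end{enumerate}
\end{defn}

For Lebesgue measure on a cube, the dyadic subcubes are admissible. In general we have the following fact, proved in Section \ref{cells}.

\begin{prop}\label{exist}
Every compactly supported upper doubling measure has an admissible system of cells, with $\eta=1/2$ and with $C_1$ depending only on $d$ and $C_\lambda$.
\end{prop}

Fix such a system $\Q_i$ in each variable. The elements of $\Q_A=\prod_{i\in A}\Q_i$ are called rectangles. The maximal function $w^*=\sup_R\ave{|w|}_R1_R$ is bounded on $L^q$ for $q>1$, by Doob's inequality in each variable. Let $\V$ be the linear span of the indicators of rectangles. It is dense in $L^p$ for $p<\infty$.

\subsection*{Multi-parameter $b$-adapted martingale differences}
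In one variable, call $b\in L^\infty$ \emph{pseudo-accretive} if $|\int_Qb\,d\mu|\ge c\mu(Q)$ for all cells $Q$. This holds whenever $\operatorname{Re}b\ge c$, and it implies $|b|\ge c$ a.e. Fix two such functions $b,b'$ and put
\[
\ave f^b_Q=\frac{\int_Qbf\,d\mu}{\int_Qb\,d\mu},\qquad u_Qf=\ave f^b_Q-\ave f^b_{\hat Q},\qquad \Delta^b_Pf=\sum_{\hat Q=P}(u_Qf)1_Q,
\]
with $u_Xf=\ave f^b_X$. Define $v_Qg$ in the same way with $b'$ in place of $b$. We omit the superscript when $b=1$. If $f\in\V$, then only finitely many $\Delta^b_Pf$ are nonzero, they belong to $\V$, and $f=u_Xf+\sum_P\Delta_P^bf$.

On the product, $b=b_1\otimes\dots\otimes b_n$ and $b'=b'_1\otimes\dots\otimes b'_n$. For $R\in\Q_A$ the operations $\ave\cdot^b_R$, $u_R$, $v_R$, $\Delta^b_R$ are the compositions of those above. In particular $u_Rf$ is a function on $X_{A^c}$. Put $S_Af=(\sum_{R\in\Q_A}|u_Rf|^21_R)^{1/2}$. The following hold for functions with values in a Hilbert space.
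\begin{enumerate}
\item[(M1)] $\|S_Af\|_2\lesssim\|f\|_2$. In particular $\sum_{R\in\Q_A}\|\Delta^b_Rf\|_2^2\lesssim\|f\|_2^2$.
\item[(M2)] If $h_R$ is in the range of $\Delta_R^b$, then $\|\sum_Rh_R\|_2^2\lesssim\sum_R\|h_R\|_2^2$.
\item[(M3)] If $b=1$, then $\|S_Af\|_p\lesssim\|f\|_p$ for $1<p<\infty$.
\end{enumerate}
Property (M3) is Burkholder's inequality \cite{Bu}, iterated. The other two are standard \cite{CJS,NTV2,Ou1}, and we recall the reason. In one variable, on a child $Q$ of $P$,
\[
\Delta_P^bf=\big(\Delta_P(bf)-\ave f_P^b\,\Delta_Pb\big)/\ave b_Q .
\]
Since $\sum_{P\preceq Q}\|\Delta_Pb\|_2^2\le\|b\|_\infty^2\mu(Q)$, Carleson's lemma gives (M1), which can then be iterated. Property (M2) follows from (M1) by duality, since $\pair{bh_R}g=\pair{bh_R}{\Delta_R^bg}$.

\subsection*{Full and partial Calder\'on--Zygmund structure}
By a \emph{form} $T$ we mean an expression $\pair{T(\otimes_i\varphi_i)}{\otimes_i\psi_i}$ that is linear and continuous in each of the arguments $\varphi_i,\psi_i\in L^2(\mu_i)$. Every bounded operator on $L^2(\mu)$ defines one. For $B\subset[n]$, the partial adjoint $T^{*B}$ is the form obtained by exchanging $\varphi_i$ and $\psi_i$ for $i\in B$.

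We write $\varphi\bt\psi$ for the elementary tensor formed by two functions of the same variable. If $\tau=(\varphi_i\bt\psi_i)_{i\in A}$, the \emph{compression} $T_\tau$ is the form on $X_{A^c}$ given by
\[
\pair{T_\tau f}g=\big\langle T\big(\otimes_{i\in A}\varphi_i\otimes f\big),\ \otimes_{i\in A}\psi_i\otimes g\big\rangle .
\]
This extends multilinearly to entries $\tau_i$ that are finite sums of elementary tensors. If $A=[n]$, then $T_\tau$ is a number, also written $T[\tau_1,\dots,\tau_n]$. The same notation applies to bounded operators $T:L^2(\mu;H)\to L^2(\mu;H')$, where $H,H'$ are separable Hilbert spaces. In that case $g$ takes values in the dual of $H'$, and $T[\tau_1,\dots,\tau_n]$ is an operator from $H$ to $H'$.

Fix $\delta\in(0,1]$. Let $\varphi,\psi$ be bounded functions of one variable with bounded support. We call $\varphi\bt\psi$ a \emph{kernel pair} in the following two cases.
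\begin{enumerate}
\item Size pairs: $\varphi\psi=0$ and
\[
\iint\frac{|\varphi(y)\psi(x)|}{V(x,y)}\,d\mu(x)\,d\mu(y)\le1 .
\]
\item H\"older pairs: for some $z\in X$ and $r>0$, the function $\varphi$ is supported in $\overline B(z,r)$ and has integral zero, $\psi$ vanishes on $B(z,2r)$, and
\[
\|\varphi\|_1\int\Big(\frac r{|x-z|}\Big)^\delta\frac{|\psi(x)|\,d\mu(x)}{\lambda(z,|x-z|)}\le1;
\]
or the same holds with $\varphi$ and $\psi$ exchanged.
\end{enumerate}

\begin{defn}
$T$ is a \emph{Calder\'on--Zygmund operator} if
\[
\|T\|_{CZ}:=\sup_{A,\tau}\|T_\tau\|_{L^2(\mu_{A^c})\to L^2(\mu_{A^c})}<\infty,
\]
where $A$ runs over all subsets of $[n]$, including the empty one, and $\tau$ over all tuples of kernel pairs indexed by $A$.
\end{defn}

This is an integrated version of Journ\'e's inductive definition. He asks that $T$ be bounded on $L^2$, and that in each variable it have a standard kernel with values in the $(n-1)$-parameter Calder\'on--Zygmund operators. Here ``standard'' means that the norm of $K(x,y)$ is $O(1/V(x,y))$, with the usual H\"older estimates of order $\delta$. Integrating such a kernel against a kernel pair shows by induction that $\|T\|_{CZ}<\infty$. For a size pair whose supports touch, one first exhausts $\{\varphi\ne0\}$ and $\{\psi\ne0\}$ by compact sets.

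\subsection*{Weak boundedness property}
The \emph{test pairs} are the kernel pairs together with the \emph{cell pairs}
\[
\mu(Q)^{-1}\,(b1_Q)\bt(b'1_Q),\qquad Q\in\Q .
\]
A tensor has \emph{mass at most $m$} if it is a finite sum $\sum c_j\tau_j$ of test pairs with $\sum|c_j|\le m$. A cell pair satisfies $\|\varphi\|_2\|\psi\|_2\lesssim1$, and compressions in different variables commute. Hence
\begin{equation}\label{compress}
\|T_\tau\|_{CZ}\lesssim\|T\|_{CZ}\quad\text{if all entries of $\tau$ have mass at most }1 .
\end{equation}

\subsection*{BMO conditions}
Let $a$ be a linear functional on finite sums of tensor products of bounded functions. We define $\|a\|_{BMO}$ as the best constant in
\begin{equation}\label{bmo}
\Big|a\Big(\sum_jh_j\Big)\Big|\le\|a\|_{BMO}\ \mu\Big(\bigcup_jR_j\Big)^{1/2}\Big\|\sum_jh_j\Big\|_2 .
\end{equation}
Here the sum is finite, and $h_j$ is a tensor product supported in the rectangle $R_j$, all of whose factors have integral zero. If $a$ is a function in $L^2$, expanding the $h_j$ in martingale differences shows that this is the Chang--Fefferman norm,
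\begin{equation}\label{carl}
\|a\|_{BMO}^2=\sup_\U\ \mu\Big(\bigcup\U\Big)^{-1}\sum_{R\in\U}\|\Delta_Ra\|_2^2,
\end{equation}
where $\U$ runs over finite families of rectangles. We use \eqref{carl} for Hilbert-valued functions as well. When there are no variables, $\|a\|_{BMO}=|a|$.

For a scalar form $T$ and $B\subset[n]$, let $a_B(T)$ be $T^{*B}$ applied to $\otimes_{i\in B}b_i'\otimes_{i\notin B}b_i$, regarded as a functional. The \emph{testing constant} of $T$ is
\[
\Nn(T)=\sup_{A,\tau}\ \max_{B\subset A^c}\|a_B(T_\tau)\|_{BMO(\mu_{A^c})},
\]
where $A\subset[n]$ and $\tau$ runs over tuples of test pairs indexed by $A$.

For $n=2$ these are conditions of the familiar kind. The case $A=\emptyset$ gives the four product $BMO$ conditions. The case $|A|=1$ gives the partial kernel and diagonal $BMO$ conditions. The case $|A|=2$ gives the full kernel estimates, the weak boundedness property, and their mixtures.

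\section{Multi-parameter $b$-adapted paraproducts}\label{para}

\begin{defn}
In one variable, for $f,g\in\V$, put
\[
\Pi(f,g)=\sum_P\ave g_P^{b'}\,(b\Delta^b_Pf)\bt b'+\sum_P\ave f^b_P\ b\bt(b'\Delta_P^{b'}g).
\]
The \emph{paraproduct part} of $T$ is the bilinear form on $\V\times\V$ determined by
\[
T^\sharp(\otimes_if_i,\otimes_ig_i)=T[\Pi_1(f_1,g_1),\dots,\Pi_n(f_n,g_n)] .
\]
\end{defn}

\subsection*{Full and mixed paraproducts}
Multiplying out shows that $T^\sharp$ is a sum of two full and $2^n-2$ mixed paraproducts. The next proof combines the mixed square and maximal functions of \cite{Ou1} with the level set argument of \cite{Be,CF}.

\begin{prop}\label{parabound}
For a scalar form $T$ and $f,g\in\V$,
\[
|T^\sharp(f,g)|\lesssim\max_{B\subset[n]}\|a_B(T)\|_{BMO}\|f\|_2\|g\|_2 .
\]
\end{prop}

\begin{proof}
Let $B$ be the set of variables in which the first sum in $\Pi$ is chosen, and let $a=a_B(T)$. Write a rectangle as $R=I\times J$ with $I\in\Q_B$ and $J\in\Q_{B^c}$. The corresponding term of $T^\sharp(f,g)$ is the finite sum $\sum_Ra(h_R)$, where
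\[
h_R=\beta\,F_R\otimes G_R,\qquad F_R=\Delta_I^b\ave f_J^b,\qquad G_R=\Delta_J^{b'}\ave g_I^{b'},
\]
and $\beta=\otimes_{i\in B}b_i\otimes_{i\notin B}b'_i$. Since $h_R/\beta$ is in the range of $\Delta_R^\beta$, (M2) and \eqref{bmo} give, for each finite family $\U$,
\begin{equation}\label{onefam}
\Big|\sum_{R\in\U}a(h_R)\Big|\lesssim\|a\|_{BMO}\ \mu\Big(\bigcup\U\Big)^{1/2}\Big(\sum_{R\in\U}\|h_R\|_2^2\Big)^{1/2}.
\end{equation}

Put $\Theta^2=\sum_R\|h_R\|_2^2\,1_R/\mu(R)$ and $\Omega_k=\{\Theta>2^k\}$. Each $R$ with $h_R\neq0$ belongs to exactly one of the families
\[
\U_k=\{R:\ h_R\ne0,\ \ \mu(R\cap\Omega_k)>\mu(R)/2\ge\mu(R\cap\Omega_{k+1})\}.
\]
The maximal theorem gives $\mu(\bigcup\U_k)\lesssim\mu(\Omega_k)$, and therefore
\[
\sum_{R\in\U_k}\|h_R\|_2^2\le2\int_{\bigcup\U_k\setminus\Omega_{k+1}}\Theta^2\,d\mu\lesssim4^k\mu(\Omega_k).
\]
Summing \eqref{onefam} over $k$, we get $|\sum_Ra(h_R)|\lesssim\|a\|_{BMO}\|\Theta\|_1$.

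For $y\in X_{B^c}$ let $\phi_I(y)=\|\Delta_I^bf(\cdot,y)\|_{L^2(\mu_B)}$. By Minkowski's inequality, $\|F_R\|_2\lesssim\ave{\phi_I}_J\le\phi_I^*$ on $J$. Define $\chi_J$ on $X_B$ from $g$ in the same way. Then
\[
\Theta^2\lesssim\Big(\sum_I\frac{1_I}{\mu(I)}\otimes(\phi_I^*)^2\Big)\Big(\sum_J(\chi_J^*)^2\otimes\frac{1_J}{\mu(J)}\Big).
\]
The first factor has integral $\sum_I\|\phi_I^*\|_2^2\lesssim\sum_I\|\Delta_I^bf\|_2^2\lesssim\|f\|_2^2$, and the second has integral $\lesssim\|g\|_2^2$. Hence $\|\Theta\|_1\lesssim\|f\|_2\|g\|_2$.
\end{proof}

\subsection*{Locality}

\begin{lem}\label{local}
In one variable, let $g\in\V$ be supported in a cell $Q$, with $\int b'g\,d\mu=0$. Then
\[
\Pi(f,g)=\Pi(1_Qf,g)\quad(f\in\V),\qquad \Pi(1,g)=b\bt b'g .
\]
The same holds with the roles of $(f,b)$ and $(g,b')$ exchanged.
\end{lem}

\begin{proof}
We have $\ave g^{b'}_P=0$ unless $P\prec Q$, and $\Delta_P^{b'}g=0$ unless $P\preceq Q$. So $\Pi(f,g)$ depends only on the restriction of $f$ to $Q$. For $f=1$ the first sum vanishes, and $\sum_P\Delta_P^{b'}g=g$.
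\end{proof}

\section{Main theorems and the strategy}\label{main}

\begin{thm}\label{thmLp}
Let $\mu_1,\dots,\mu_n$ be upper doubling measures, not necessarily with compact support. Let $T:L^2(\mu;H)\to L^2(\mu;H')$ be a Calder\'on--Zygmund operator. Then for $1<p<\infty$,
\[
\|Tf\|_p\lesssim\|T\|_{CZ}\|f\|_p\qquad(f\in L^2\cap L^p).
\]
\end{thm}

\begin{thm}\label{thmTb}
Let $\mu_1,\dots,\mu_n$ be compactly supported upper doubling measures, and let $b,b'$ be tensor products of pseudo-accretive functions. A scalar form $T$ satisfies $\Nn(T)<\infty$ if and only if all its partial adjoints extend to Calder\'on--Zygmund operators, and
\[
\Nn(T)\approx\max_{B\subset[n]}\|T^{*B}\|_{CZ}.
\]
In that case $\|T^{*B}\|_{L^p(\mu)\to L^p(\mu)}\lesssim\Nn(T)$ for all $B$ and all $1<p<\infty$.
\end{thm}

Theorem \ref{thmLp} makes no assumption on the partial adjoints. As an example for Theorem \ref{thmTb}, suppose that $T$ is antisymmetric in each variable, as are regularized products of Cauchy kernels, and take $b=b'$. Then the cell pairs contribute zero and every partial adjoint is $\pm T$. So $T$ is a Calder\'on--Zygmund operator exactly when $T_\tau$ maps $b$ into $BMO$, uniformly over all tuples $\tau$ of kernel pairs, the empty tuple included.

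Both theorems rest on a formula in one variable. For a cell $P\ne X$ put
\[
\theta_P(t)=\min\{1,\ell(\hat P)/t\}^\delta,\qquad \partial P=\{(x,y):\text{exactly one of $x,y$ lies in }P\}.
\]
Let $m_{PP}=\mu(P)$, and for $P\ne Q$ let
\[
m_{PQ}=\iint_{\partial P\cap\partial Q}\frac{(\theta_P\theta_Q)^{1/2}(|x-y|)}{V(x,y)}\,d\mu(x)\,d\mu(y),
\]
which is understood as zero if $P$ or $Q$ is $X$.

\begin{prop}\label{decomp}
There are tensors $\tau_{PQ}$, of mass $\lesssim m_{PQ}$, with the following property. If $f,g\in\V$ have only finitely many nonzero coefficients $u_Pf$ and $v_Qg$, then
\[
bf\bt b'g-\Pi(f,g)=\sum_{P,Q}(u_Pf)(v_Qg)\,\tau_{PQ}.
\]
\end{prop}

We prove this in Section \ref{rest}. For $A\subset[n]$ define a bilinear form on $\V\times\V$ by $\sigma_A(\otimes f_i,\otimes g_i)=T[\tau_1,\dots,\tau_n]$, where
\[
\tau_i=b_if_i\bt b_i'g_i-\Pi_i(f_i,g_i)\quad(i\in A),\qquad \tau_i=b_if_i\bt b'_ig_i\quad(i\notin A).
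\]
Multiplying out gives
\begin{equation}\label{expand}
T^\sharp(f,g)=\pair{T(bf)}{b'g}+\sum_{A\ne\emptyset}(-1)^{|A|}\sigma_A(f,g).
\end{equation}
The terms $\sigma_A$ involve only compressions of $T$, which have fewer parameters. We will use \eqref{expand} in both directions, to pass from $T^\sharp$ to $T$ and from $T$ to $T^\sharp$. The matrix $(m_{PQ})$ is handled by the next lemma.

\begin{lem}[Control lemma]\label{control}
In one variable, let $1<q\le\infty$. There are numbers $\gamma_{PQ}\ge0$ and an operator $\M$, bounded on $L^q(\mu)$, such that $m_{PQ}\le(\gamma_{PQ}\gamma_{QP})^{1/2}$ and, for $w\ge0$,
\[
\sum_Q\gamma_{PQ}\lesssim\mu(P),\qquad \sum_Q\gamma_{PQ}\ave w_Q\lesssim\int_P\M w\,d\mu .
\]
Moreover, for $P\ne X$,
\begin{equation}\label{size}
\int_P\int_{X\setminus P}\frac{\theta_P(|x-y|)}{V(x,y)}\,d\mu(x)\,d\mu(y)\lesssim\mu(P).
\end{equation}
\end{lem}

\begin{proof}
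Choose $1<r<q$ and $0<\epsilon<\min\{\delta,\eta/r'\}$. For $P\neq X$ put
\[
\pi_P(t)=\min\{1,\ \ell(\hat P)/t,\ t/\ell(P)\}^\epsilon,\qquad k_P=\theta_P/\pi_P .
\]
By (A1), $\sum_{P\ni y}\pi_P(t)\lesssim1$ for all $y$ and $t$. Indeed, the cells with $\ell(\hat P)<t$ and those with $\ell(P)>t$ give geometric series, and at most two cells remain. Let $\gamma_{PP}=\mu(P)$ and, for $P\ne Q$,
\[
\gamma_{PQ}=\iint_{\partial P\cap\partial Q}\frac{(k_P\pi_Q)(|x-y|)}{V(x,y)}\,d\mu(x)\,d\mu(y),
\]
again zero if $P$ or $Q$ is $X$. The bound for $m_{PQ}$ is the Cauchy--Schwarz inequality. If $(x,y)\in\partial Q$, then $\ave w_Q\le w^*(x)+w^*(y)$. Summing over $Q$, we obtain
\begin{equation}\label{afterQ}
\sum_{Q\ne P}\gamma_{PQ}\ave w_Q\lesssim\int_P\int_{X\setminus P}\frac{k_P(|x-y|)}{\lambda(y,|x-y|)}\big(w^*(x)+w^*(y)\big)\,d\mu(x)\,d\mu(y).
\end{equation}

The function $k_P$ is nonincreasing. It equals $(\ell(P)/t)^\epsilon$ for $t\le\ell(P)$, equals $1$ between $\ell(P)$ and $\ell(\hat P)$, and equals $(\ell(\hat P)/t)^{\delta-\epsilon}$ afterwards. For $y\in P$ let $\rho(y)=\min\{\ell(P),\dist(y,X\setminus P)\}$, which is positive a.e.\ by (A2). On $X\setminus P$, the kernel in \eqref{afterQ} equals $\kappa(|x-y|)$, where
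\[
\kappa(t)=\frac{k_P(\max\{t,\rho(y)\})}{\lambda(y,\max\{t,\rho(y)\})}
\]
is nonincreasing. Split the integral of $\kappa$ at the radii $\rho(y)$, $\ell(P)$ and $\ell(\hat P)$. The four parts are estimated by the growth condition, \eqref{tail}, (A3) and \eqref{tail}, respectively, and we get
\[
\int_X\kappa(|x-y|)\,d\mu(x)\lesssim(\ell(P)/\rho(y))^\epsilon .
\]

Let $M$ be the centered maximal operator of $\mu$. By the Besicovitch covering theorem it is bounded on $L^q(\mu)$. Since $\kappa$ is nonincreasing, the right side of \eqref{afterQ} is
\[
\lesssim\int_P(\ell(P)/\rho)^\epsilon\,W\,d\mu,\qquad W=w^*+Mw^* .
\]
By (A2), the average of $(\ell(P)/\rho)^{\epsilon r'}$ over $P$ is bounded. H\"older's inequality now gives the bound
\[
\mu(P)\ave{W^r}_P^{1/r}\le\int_P\M w\,d\mu,\qquad \M w=((W^r)^*)^{1/r}.
\]
The same bound holds for the term $Q=P$, and $\M$ is bounded on $L^q$ because $r<q$. Taking $w=1$ gives the other two estimates, since $\theta_P\le k_P$.
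\end{proof}

\section{Separated, inside and equal cells: $\sigma_A$}\label{rest}

\begin{proof}[Proof of Proposition \ref{decomp}]
Write $[\phi,\chi]=b\phi\bt b'\chi$, $u_P=u_Pf$ and $v_Q=v_Qg$. Then
\[
[f,g]=\sum_{P,Q}u_Pv_Q[1_P,1_Q].
\]
Since $\sum_{Q\succ P}v_Q=\ave g^{b'}_{\hat P}$, and similarly for $f$,
\[
\Pi(f,g)=\sum_{P\prec Q}u_Pv_Q[1_P,1]+\sum_{Q\prec P}u_Pv_Q[1,1_Q].
\]
So in the difference $[f,g]-\Pi(f,g)$ the coefficient of $u_Pv_Q$ is
\[
\begin{cases}
[1_P,1_Q]&\text{if $P=Q$ or $P\cap Q=\emptyset$},\\
-[1_P,1_{X\setminus Q}]&\text{if }P\prec Q,\\
-[1_{X\setminus P},1_Q]&\text{if }Q\prec P .
\end{cases}
\]
We now modify these tensors by using cancellation.

Fix a point $z_P$ in each cell $P$, and let $F(P)=\{x:|x-z_P|\ge2\ell(P)\}$. For $P\ne X$ put $c_P=\int_Pb\,d\mu\big/\int_{\hat P}b\,d\mu$. For a set $E$ disjoint from $P$, define
\[
\{P,E\}=[1_P,1_{E\setminus F(\hat P)}]+[1_P-c_P1_{\hat P},\,1_{E\cap F(\hat P)}].
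\]
The first term is a multiple of a size pair, and on its support $|x-y|\le3\ell(\hat P)$. The second is a multiple of a H\"older pair with center $z_{\hat P}$ and radius $\ell(\hat P)$, because $b(1_P-c_P1_{\hat P})$ has integral zero. This function has $L^1$ norm $\lesssim\mu(P)$. For $y\in P$ and $x\in F(\hat P)$ we have $|x-y|\approx|x-z_{\hat P}|$. It follows that $\{P,E\}$ has mass
\begin{equation}\label{massPE}
\lesssim\int_P\int_E\frac{\theta_P(|x-y|)}{V(x,y)}\,d\mu(x)\,d\mu(y).
\end{equation}
Moreover, $[1_P,1_E]-\{P,E\}=c_P[1_{\hat P},1_{E\cap F(\hat P)}]$, and $\sum u_Pc_P=0$ when $P$ runs over the children of a cell. So we may replace $[1_P,1_E]$ by $\{P,E\}$, provided that we do so for all siblings of $P$ with the same set $E$.

\emph{Equal.} If $P=Q$, take $\tau_{PP}=[1_P,1_P]$. Its mass is at most $\mu(P)$.

\emph{Inside.} If $P\prec Q$, take $\tau_{PQ}=-\{P,X\setminus Q\}$. The replacement is allowed, since all siblings of $P$ are also strict descendants of $Q$. If $Q=X$ the tensor is zero. Otherwise $\theta_P\le\theta_Q$ and $P\times(X\setminus Q)\subset\partial P\cap\partial Q$, so \eqref{massPE} is at most $m_{PQ}$. The case $Q\prec P$ is symmetric.

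\emph{Separated.} If $P\cap Q=\emptyset$ and $\ell(\hat P)\le\ell(\hat Q)$, take $\tau_{PQ}=\{P,Q\}$. This changes nothing unless $Q$ meets $F(\hat P)$. In that case $Q$ is disjoint from $\hat P$, so all siblings of $P$ fall under the same case, and the replacement is allowed. Again $\theta_P\le\theta_Q$ and $P\times Q\subset\partial P\cap\partial Q$, so \eqref{massPE} is at most $m_{PQ}$. If $\ell(\hat P)>\ell(\hat Q)$, use the cancellation of $g$ instead.
\end{proof}

\begin{prop}\label{remainder}
Let $A\ne\emptyset$ and $2\le p<\infty$, and assume $b=b'=1$ if $p>2$. Suppose that
\begin{equation}\label{ltwo}
\Big\|\Big(\sum_\alpha|U_\alpha h_\alpha|^2\Big)^{1/2}\Big\|_{L^p(\mu_{A^c})}\le N\Big\|\Big(\sum_\alpha|h_\alpha|^2\Big)^{1/2}\Big\|_{L^p(\mu_{A^c})}
\end{equation}
for every finite family of compressions $U_\alpha$ of $T$ in the variables $A$ by tensors of mass at most $1$. Then $|\sigma_A(f,g)|\lesssim N\|f\|_p\|g\|_{p'}$ for $f,g\in\V$.
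\end{prop}

\begin{proof}
We may assume that $f$ and $g$ are sums of tensor products whose factors have finitely many nonzero coefficients. To see this, approximate each of the finitely many nonzero martingale differences of a factor by its restriction to finitely many children. Restore the vanishing of the adapted average by adding a constant on one fixed child. The approximations converge in every $L^q$, $q<\infty$, and $\sigma_A(f,g)$ converges by the continuity of $T$.

Apply Lemma \ref{control} with $q=(p/2)'$. For $P,Q\in\Q_A$ let $m_{PQ}$ and $\gamma_{PQ}$ be the products of the one-variable quantities, and let $\M_A$ be the composition of the operators $\M_i$, $i\in A$. Applying the lemma in one variable at a time shows that its three estimates for $\gamma_{PQ}$ remain true. By Proposition \ref{decomp},
\[
\sigma_A(f,g)=\sum_{P,Q\in\Q_A}m_{PQ}\pair{U_{PQ}f_P}{b'_{A^c}v_Qg},\qquad f_P=b_{A^c}u_Pf,
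\]
where the $U_{PQ}$ are bounded multiples of operators covered by \eqref{ltwo}. At each point of $X_{A^c}$, the Cauchy--Schwarz inequality and $\sum_P\gamma_{QP}\lesssim\mu(Q)$ give
\[
\sum_{P,Q}m_{PQ}|U_{PQ}f_P||v_Qg|\lesssim\sum_Q\mu(Q)|v_Qg|\Big(\sum_P\frac{\gamma_{PQ}}{\mu(Q)}|U_{PQ}f_P|^2\Big)^{1/2}.
\]
Write $\mu(Q)=\int1_Q\,d\mu_A$, and use the Cauchy--Schwarz inequality in $Q$, H\"older's inequality, and (M1) or (M3) for $g$. This yields
\[
|\sigma_A(f,g)|\lesssim\|g\|_{p'}\Big\|\Big(\sum_{P,Q}\frac{1_Q}{\mu(Q)}\gamma_{PQ}|U_{PQ}f_P|^2\Big)^{1/2}\Big\|_{L^p(\mu)}.
\]
For each fixed point of $X_A$, \eqref{ltwo} removes the operators $U_{PQ}$ at the cost of a factor $CN$. Now fix a point of $X_{A^c}$, and let $w\ge0$ have norm one in $L^q(\mu_A)$. Then
\begin{align*}
\int w\sum_{P,Q}\frac{1_Q}{\mu(Q)}\gamma_{PQ}|f_P|^2\,d\mu_A&=\sum_P|f_P|^2\sum_Q\gamma_{PQ}\ave w_Q\\
&\lesssim\int(S_Af)^2\M_Aw\,d\mu_A\lesssim\|S_Af\|_{L^p(\mu_A)}^2 .
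\end{align*}
Hence $|\sigma_A(f,g)|\lesssim N\|g\|_{p'}\|S_Af\|_p$, and (M1) or (M3) finishes the proof.
\end{proof}

For $p=2$, condition \eqref{ltwo} says only that the compressions are uniformly bounded. So \eqref{compress} and \eqref{expand} show that every Calder\'on--Zygmund operator satisfies
\begin{equation}\label{sharptwo}
|T^\sharp(f,g)|\lesssim\|T\|_{CZ}\|f\|_2\|g\|_2 .
\end{equation}

\section{The $L^2$ estimate and the $BMO$ conditions}\label{Ltwo}

Here we prove Theorem \ref{thmTb}. Its last assertion will follow from Theorem \ref{thmLp}.

\subsection*{Sufficiency}
We show that $\|T\|_{CZ}\lesssim\Nn(T)$ by induction on $n$. The case $n=0$ is trivial. If $\tau$ is a nonempty tuple of test pairs, then $\Nn(T_\tau)\le\Nn(T)$ by definition, so $\|T_\tau\|_{L^2\to L^2}\lesssim\Nn(T)$. Proposition \ref{remainder} with $p=2$ now bounds every $\sigma_A$ with $A\ne\emptyset$, and Proposition \ref{parabound} bounds $T^\sharp$. By \eqref{expand},
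\[
|\pair{T(bf)}{b'g}|\lesssim\Nn(T)\|f\|_2\|g\|_2\qquad(f,g\in\V).
\]
Since $b\V$ and $b'\V$ are dense in $L^2$, this defines a bounded operator. It agrees with $T$ on all tensor products, by continuity. Hence $\|T\|_{CZ}\lesssim\Nn(T)$. The testing constant does not change if we pass to $T^{*B}$ and exchange $b_i$ with $b_i'$ for $i\in B$. So the same bound holds for every partial adjoint.

\subsection*{Necessity}
Each functional $a_B(T_\tau)$ is of the form $U\beta$, where $U=(T^{*B})_\tau$ and $\beta$ is a tensor product of pseudo-accretive functions. By \eqref{compress}, it is enough to prove the following.

\begin{prop}
If $U$ is a scalar Calder\'on--Zygmund operator, then $\|Ub\|_{BMO}\lesssim\|U\|_{CZ}$.
\end{prop}

\begin{proof}
Take $h_j$ and $R_j$ as in \eqref{bmo}, and let $\Omega=\bigcup R_j$. Write $h_j=b'g_j$. Since $U$ is bounded, we may assume that the factors of $g_j$ belong to $\V$: approximate each of them on its cell, and subtract the $b'_i$-adapted average there. Lemma \ref{local}, used in every variable, gives
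\[
\pair{Ub}{h_j}=U^\sharp(1,g_j)=U^\sharp(1_{R_j},g_j)=U^\sharp(1_\Omega,g_j).
\]
Sum over $j$ and apply \eqref{sharptwo} to obtain
\[
\Big|\Big\langle Ub,\sum_jh_j\Big\rangle\Big|\lesssim\|U\|_{CZ}\,\mu(\Omega)^{1/2}\Big\|\sum_jh_j\Big\|_2 .\qedhere
\]
\end{proof}

\section{The $L^p$ estimate: $T^\sharp$}\label{Lp}

We turn to Theorem \ref{thmLp}, and take $b=b'=1$. Restricting each $\mu_i$ to a large closed ball does not increase $\|T\|_{CZ}$, so we may assume that the supports are compact. The definition of $\|T\|_{CZ}$ is symmetric under taking the adjoint, so we may assume $p>2$. Normalize $\|T\|_{CZ}=1$.

We use induction on $n$, starting from the trivial case $n=0$. Let $A\ne\emptyset$, and let $U_\alpha$ be as in \eqref{ltwo}. The direct sum $\bigoplus U_\alpha$ is a Calder\'on--Zygmund operator with $n-|A|$ parameters, acting on functions with values in $\bigoplus H$. Its norm is $\max_\alpha\|U_\alpha\|_{CZ}\lesssim1$. The induction hypothesis for this operator is exactly \eqref{ltwo}. Hence all the $\sigma_A$ with $A\neq\emptyset$ are bounded on $L^p\times L^{p'}$.

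By \eqref{expand}, it remains to treat $T^\sharp$. By \eqref{sharptwo}, we may regard it as a bounded operator on $L^2$. We need two lemmas. The first holds for arbitrary filtrations, and the second is where the choice of cells matters.

\begin{lem}\label{interp}
Let $2<q<\infty$ and $h\in L^2(\mu;H')$. Suppose that $\|u_Qh\|_{BMO(\mu_{A^c})}\le N$ for all $A\subset[n]$ and all $Q\in\Q_A$. Then $\|h\|_q^q\lesssim N^{q-2}\|h\|_2^2$.
\end{lem}

\begin{lem}\label{jumps}
If $f\in\V$, $A\subset[n]$ and $Q\in\Q_A$, then $\|u_Q(T^\sharp f)\|_{BMO(\mu_{A^c})}\lesssim\|f\|_\infty$.
\end{lem}

Granting these, we have
\[
\|T^\sharp f\|_q^q\lesssim\|f\|_\infty^{q-2}\|f\|_2^2\qquad(2<q<\infty)
\]
for $f\in\V$, and then for all bounded $f$ by Fatou's lemma. Splitting $f$ according to the dyadic size of $|f|$ shows that $T^\sharp$ maps the Lorentz space $L^{q,1}$ to $L^q$. Take $q>p$. Real interpolation with the $L^2$ estimate gives the boundedness of $T^\sharp$ on $L^p$, and Theorem \ref{thmLp} follows.

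\begin{proof}[Proof of Lemma \ref{interp}]
For a function $\phi$ of any set of variables, let
\[
s\phi=\Big(\sum_R\|\Delta_R\phi\|_2^2\,\frac{1_R}{\mu(R)}\Big)^{1/2},
\]
where $R$ runs over the rectangles in those variables. If there are no variables, $s\phi=|\phi|$. In one variable, the Burkholder--Rosenthal inequality for Hilbert-valued martingales \cite[Theorem 4.1]{Pi} gives
\[
\|h\|_q^q\lesssim\|sh\|_q^q+\sum_Q\mu(Q)|u_Qh|^q .
\]
This can be iterated, as in \cite{Rz} for two parameters. Indeed, apply it in the first variable. For fixed $Q_1$, the function $u_{Q_1}h$ is a Hilbert-valued function of the other variables. For fixed $x_1$, the square function in the first variable is the norm of
\[
\big(\mu(P)^{-1/2}\Delta_Ph\big)_{P\ni x_1}\in\textstyle\bigoplus_PL^2(\mu_1;H'),
\]
which is again such a function and depends linearly on $h$. By induction,
\begin{equation}\label{rosenthal}
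\|h\|_q^q\lesssim\sum_{A\subset[n]}\sum_{Q\in\Q_A}\mu(Q)\,\|s(u_Qh)\|^q_{L^q(\mu_{A^c})}.
\end{equation}

Let $\|\phi\|_{BMO}\le N$. Put $r=(q/2)'$, and take $w\ge0$ with $\|w\|_r=1$. By \eqref{carl} and the maximal theorem,
\begin{align*}
\int(s\phi)^2w\,d\mu&=\int_0^\infty\sum_{R:\ave w_R>t}\|\Delta_R\phi\|_2^2\,dt\\
&\lesssim\int_0^\infty\min\{\|\phi\|_2^2,\ N^2t^{-r}\}\,dt\lesssim N^{2/r}\|\phi\|_2^{4/q}.
\end{align*}
Thus $\|s\phi\|_q^q\lesssim N^{q-2}\|\phi\|_2^2$. Insert this in \eqref{rosenthal}, and use
\[
\sum_{Q\in\Q_A}\mu(Q)\|u_Qh\|_2^2=\|h\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{jumps}]
We first work in one variable. For $Q\ne X$ we have $u_Qh=\pair h{g_Q}$, where $g_Q=1_Q/\mu(Q)-1_{\hat Q}/\mu(\hat Q)$. Put
\[
L_Qf=\sum_{P\preceq Q}\Delta_Pf,\qquad L'_Qf=\sum_{P\prec\hat Q}\Delta_Pf .
\]
These functions belong to $\V$, have integral zero, and are bounded by $2\|f\|_\infty$. They are supported in $Q$ and $\hat Q$, respectively. The only nonzero difference of $g_Q$ is $\Delta_{\hat Q}g_Q=g_Q$, and $\ave{g_Q}_P=0$ unless $P\prec\hat Q$. Hence
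\[
\Pi(f,g_Q)=\frac{L_Qf\bt1}{\mu(Q)}-\frac{L'_Qf\bt1}{\mu(\hat Q)}+\ave f_{\hat Q}\,1\bt g_Q .
\]
By Lemma \ref{local}, this is the same as
\begin{equation}\label{three}
\Pi(f,g_Q)=\Pi\Big(L_Qf,\frac{1_Q}{\mu(Q)}\Big)-\Pi\Big(L'_Qf,\frac{1_{\hat Q}}{\mu(\hat Q)}\Big)+\ave f_{\hat Q}\,1\bt g_Q .
\end{equation}
For $Q=X$ and $g_X=1/\mu(X)$, the formula holds with only the first term.

The tensor $1\bt g_Q$ has bounded mass, however small $\mu(Q)/\mu(\hat Q)$ is. To see this, let $F=F(\hat Q)$ be as in Section \ref{rest}, put $G=X\setminus F$, and write
\[
1\bt g_Q=1_F\bt g_Q+\frac{1_Q\bt1_Q}{\mu(Q)}-\frac{1_{\hat Q}\bt1_{\hat Q}}{\mu(\hat Q)}+\frac{1_{G\setminus Q}\bt1_Q}{\mu(Q)}-\frac{1_{G\setminus\hat Q}\bt1_{\hat Q}}{\mu(\hat Q)} .
\]
The first term is a bounded multiple of a H\"older pair, by \eqref{tail}. The next two are cell pairs. In the last two the distances are at most $3\ell(\hat Q)$, so they are bounded multiples of size pairs, by \eqref{size} for $Q$ and for $\hat Q$. The last term vanishes if $\hat Q=X$.

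Now use \eqref{three} in every variable $i\in A$. This expresses $u_Q(T^\sharp f)$ as a sum of at most $3^{|A|}$ functions on $X_{A^c}$ of the form
\[
\pm\phi,\qquad \phi=\ave{U^\sharp\tilde f}_{\tilde Q}.
\]
Here $B\subset A$ is the set of variables in which the third term was chosen, and $U$ is the compression of $T$ by $(1\bt g_{Q_i})_{i\in B}$. The rectangle $\tilde Q\in\Q_{A\setminus B}$ has sides $Q_i$ or $\hat Q_i$. The function $\tilde f$ on $X_{B^c}$ is obtained from $f$ by averaging over $\hat Q_i$ for $i\in B$, and applying $L_{Q_i}$ or $L'_{Q_i}$ for $i\in A\setminus B$. Thus $\tilde f\in\V$ and $|\tilde f|\le2^n\|f\|_\infty1_{\tilde Q}$. By \eqref{compress} and \eqref{sharptwo}, $U^\sharp$ is bounded on $L^2(\mu_{B^c})$ with norm $\lesssim1$.

Let $\U\subset\Q_{A^c}$ be a finite family with union $\Omega$. By Lemma \ref{local} in the variables $A^c$, the difference $\Delta_R\phi$ for $R\in\U$ does not change if $\tilde f$ is replaced by $1_\Omega\tilde f$. Therefore
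\[
\sum_{R\in\U}\|\Delta_R\phi\|_2^2\le\big\|\ave{U^\sharp(1_\Omega\tilde f)}_{\tilde Q}\big\|_2^2\le\frac{\|U^\sharp(1_\Omega\tilde f)\|_2^2}{\mu(\tilde Q)}\lesssim\|f\|_\infty^2\,\mu(\Omega).
\]
If $A=[n]$, the same computation without $\Omega$ gives $|\phi|\lesssim\|f\|_\infty$.
\end{proof}

\section{The cells}\label{cells}

\subsection*{Construction}
We use the following theorem of David and Mattila \cite[Theorem 3.2]{DM}. Let $\mu$ be a Radon measure on $\R^d$ with compact support $X$, and let $C_0>1$ and $A_0>5000C_0$. There are nested Borel partitions $\mathcal D_k$ of $X$, $k\ge0$, and for each $Q\in\mathcal D_k$ a ball $B_Q$ centered in $X$, of radius $r_Q\in[A_0^{-k},C_0A_0^{-k}]$, with these properties.
\begin{enumerate}
\item[(i)] $X\cap B_Q\subset Q\subset28B_Q$.
\item[(ii)] For integers $l\ge0$, with $C_d$ depending only on $d$,
\[
\mu\{y\in Q:\dist(y,X\setminus Q)<A_0^{-k-l}\}\le(C_dC_0^{3d+1}/A_0)^l\mu(90B_Q).
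\]
\item[(iii)] Either $\mu(100B_Q)\le C_0\mu(B_Q)$, in which case $Q$ is called \emph{doubling}, or else $r_Q=A_0^{-k}$ and $\mu(100B_Q)\le C_0^{-l}\mu(100^{l+1}B_Q)$ for all integers $l\ge1$ with $100^l\le C_0$.
\end{enumerate}
The deduction of Proposition \ref{exist} follows \cite{DM,CP}. We include it because our measures are only upper doubling.

\begin{proof}[Proof of Proposition \ref{exist}]
After a dilation, $\diam X<1$. Then $\mathcal D_0=\{X\}$, and $X$ is doubling. Put $D=d+1+2\log_2C_\lambda$, $A_0=C_0^{6d+4}$ and $l=\lfloor\log_{100}C_0\rfloor$. Take $C_0\ge\max\{100,C_d\}$ so large that $C_0^l\ge A_0^D$. Note that $\lambda(y,A_0r)\le A_0^{D-1}\lambda(y,r)$.

Let $S\in\mathcal D_m$ be non-doubling, and let $S^+\in\mathcal D_{m-1}$ contain it. The ball $100^{l+1}B_S$ has radius at most $r_{S^+}$, and so lies in $100B_{S^+}$. By (iii),
\begin{equation}\label{decay}
\mu(100B_S)\le A_0^{-D}\mu(100B_{S^+}).
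\end{equation}
If a point $y$ lies in only finitely many doubling sets, then \eqref{decay} forces $\mu(B(y,r))/r^d\to0$ as $r\to0$. This happens only on a $\mu$-null set. So we may take as cells the doubling elements of all the $\mathcal D_k$, the parent of a cell being its nearest doubling ancestor. For $Q\in\mathcal D_k$ put $\ell(Q)=\ell_k:=56C_0A_0^{-k}$.

Then $\diam Q\le\ell(Q)$ and (A1) holds. Condition (A2), with $\eta=1/2$, follows from (ii), because $C_dC_0^{3d+1}/A_0\le A_0^{-1/2}$ and $\mu(90B_Q)\le C_0\mu(Q)$.

For (A3), let $y\in Q\in\mathcal D_k$ and $\hat Q\in\mathcal D_j$. For $j\le m<k$ let $S_m\in\mathcal D_m$ contain $Q$. The closed ball $\overline B(y,\ell_{m+1})$ lies in $100B_{S_m}$. By \eqref{decay},
\[
\mu(\overline B(y,\ell_{m+1}))\lesssim A_0^{-D(m-j)}\lambda(y,\ell_j)\le A_0^{-(m-j)}\lambda(y,\ell_m).
\]
So the shell $\ell_{m+2}\le|x-y|\le\ell_{m+1}$ contributes $O(A_0^{-(m-j)})$ to the integral in (A3). The remaining shell $\ell_{j+1}\le|x-y|\le\ell_j$ contributes $O(1)$.
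\end{proof}

\subsection*{Euclidean testing conditions}
Fix $\kappa\ge1$, and define $\Nn_E(T)$ like $\Nn(T)$ with two changes. First, replace the cell pairs by the pairs $\mu(\kappa I)^{-1}(b1_I)\bt(b'1_I)$, where $I$ is a half-open Euclidean cube of positive measure. This is the weak boundedness property of \cite{NTV2}. Second, in \eqref{bmo} let the $R_j$ be products of Euclidean balls, and replace $\bigcup R_j$ by $\bigcup2R_j$, where every factor is doubled.

\begin{prop}\label{euclid}
For the cells constructed above, $\Nn(T)\lesssim_\kappa\Nn_E(T)$. In particular, if all $b_i$ and $b_i'$ have real parts bounded below by a positive constant and $\Nn_E(T)<\infty$, then $T$ and its partial adjoints are bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{prop}

\begin{proof}
We first compare the $BMO$ norms. For every $\nu>1$ and every Radon measure on $\R^d$, the operator $w\mapsto\sup_{B\ni x}\mu(\nu B)^{-1}\int_B|w|\,d\mu$, with the supremum over balls, is bounded on $L^2(\mu)$ \cite{Sa}. Take $\nu=100/56$, and let $\Omega$ be a finite union of rectangles $\prod Q_i$. Apply this operator to $1_\Omega$ in each variable in turn. Since the cells are doubling, the result is at least $\prod_iC_{0,i}^{-1}$ on each set $\prod56B_{Q_i}$. So the union of these sets has measure $\lesssim\mu(\Omega)$. As $Q_i\subset28B_{Q_i}$, the Euclidean $BMO$ norm dominates the norm in \eqref{bmo}.

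It remains to express a cell pair through size pairs and cube pairs. Fix $Q$, and let $\rho(y)=\min\{\ell(Q),\dist(y,X\setminus Q)\}$ on $\R^d$. Translate the standard dyadic grid by a vector chosen uniformly from $[0,L)^d$, where $L\ge\ell(Q)$ is a power of two. Consider the maximal cubes $I$ with $10\kappa\diam I\le\inf_I\rho$. They cover almost all of $Q$, and $\rho\approx\diam I$ on $\kappa I$. So the cubes $\kappa I$ have bounded overlap and meet $X$ only in $Q$, whence $\sum\mu(\kappa I)\lesssim\mu(Q)$.

If $W$ is the union of finitely many of these cubes, then, in the notation of Section \ref{rest},
\[
[1_W,1_W]=\sum_{I\subset W}[1_I,1_I]+\sum_{I\subset W}[1_I,1_{W\setminus I}].
\]
The first sum is a combination of cube pairs with total coefficient $\lesssim\mu(Q)$. Let $I(y)$ be the cube containing $y$. The second sum is a combination of size pairs with total coefficient
\[
\lesssim\int_Q\Big(1+\log\frac{\ell(Q)}{\dist(y,\R^d\setminus I(y))}\Big)\,d\mu(y).
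\]
For fixed $y$, the side length of $I(y)$ is one of boundedly many powers of two comparable to $\rho(y)$. So the expectation of the integrand is $\lesssim1+\log(\ell(Q)/\rho(y))$. By (A2), the integral is $\lesssim\mu(Q)$ for some translation. Fix this translation and let $W$ increase. Then $1_W\to1_Q$ in $L^2(\mu)$, and the continuity of $T$ allows us to pass to the limit in \eqref{bmo}, one variable at a time.
\end{proof}

\end{document}
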